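\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\yo}{\mathring y}
\newcommand{\zo}{\mathring z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hr}{hr}

\begin{document}

\title{\bf Finite-Dimensional Optimal Controllers for Partially Nested Linear-Quadratic-Gaussian Teams:\\ A Necessary and Sufficient Condition}
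\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Ho and Chu proved in 1972 that the optimal strategy of a partially nested linear-quadratic-Gaussian (LQG, for short) team is linear in the past observations. We determine when this strategy can be run with a memory whose dimension does not grow with the horizon. Output feedback, arbitrary observation patterns and arbitrary delays are allowed. The memory is bounded for all plants with a given architecture if and only if the architecture avoids one combinatorial configuration, called a crossing. Without a crossing, an orthogonal decomposition by conditional expectations gives an explicit bound. With a crossing, there is a time-invariant plant whose optimal strategy needs memory proportional to the horizon, even if continuous nonlinear recursions are permitted. For systems on directed acyclic graphs, a crossing forces this growth for almost every plant.

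\medskip

\noindent{\bf Keywords:} Decentralized control, partially nested information, sufficient statistics, orthogonal decomposition, Hankel rank.

\medskip

\noindent{\bf AMS Mathematics Subject Classification.} 93E20, 93A14, 49N10, 93B20.

\section{Introduction}

On a probability space $(\Omega,\mathcal F,\mathbb P)$, take independent centered Gaussian vectors $x_0,(w_0,v_0),(w_1,v_1),\dots$, and consider the controlled system
\begin{equation}\label{state}
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad y_t=C_tx_t+v_t,\qquad 0\le t<T.
\end{equation}
The state $x_t$, the control $u_t$ and the observation $y_t$ take values in $\R^n$, $\R^m$ and $\R^\ell$. The cost is
\begin{equation}\label{cost}
J(u)=\E\Big[\sum_{t=0}^{T-1}\Big\langle M_t\binom{x_t}{u_t},\binom{x_t}{u_t}\Big\rangle+\langle Gx_T,x_T\rangle\Big],
\end{equation}
with symmetric weights $M_t\ge0$ and $G\ge0$. A single controller who sees all the observations only has to store the Kalman estimate of the state. Thus $n$ numbers suffice, however large $T$ is. We ask what remains of this fact when several controllers with different information share the cost.

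\medskip

The search for such sufficient statistics goes back to Witsenhausen \cite{W71}. For general information patterns, optimal strategies can be nonlinear (Witsenhausen \cite{W68}), and the best linear strategy need not be finite-dimensional (see Whittle--Rudge \cite{WR} and the discussion in \cite{MN}). Building on Radner \cite{R}, Ho--Chu \cite{HC} showed that linear strategies are optimal when the information is {\it partially nested}. Their strategies use the entire observation history, and finite-dimensional forms have since been found one class at a time. One-step delayed sharing was solved by Sandell--Athans \cite{SA}. State feedback with independent noises was treated by Shah--Parrilo \cite{SP} and Lamperski--Lessard \cite{LaL}. For output feedback, see Lessard--Lall \cite{LL} and Lessard--Nayyar \cite{LN} for two players, Tanaka--Parrilo \cite{TP} for chains, and Kashyap--Lessard \cite{KL} for dynamically decoupled agents. Mahajan--Nayyar \cite{MN} and, recently, You--Zhang \cite{YZ} compress the common information into a conditional mean. That approach does not by itself bound what must be kept of observations that are never shared.

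The closest work is that of Nayyar--Lessard \cite{NL}. They raised the question of sufficient statistics for output feedback on directed acyclic graphs, and answered it positively for multitrees under decoupling assumptions on the cost and the noise. To our knowledge, it has not been decided whether restrictions of this kind are needed. The stationary theory suggests that they might not be: by the vectorization of Rotkowitz--Lall \cite{RL}, the regular infinite-horizon $H_2$ problem has a rational solution under every quadratically invariant sparsity constraint.

\medskip

Our framework is the following. Write $u_t=(u^i_t)_{i\in\mathbb I}$ and $y_t=(y^j_t)_{j\in\mathbb J}$, where $\mathbb I$ is a finite set of controllers and $\mathbb J$ is a finite set of sensors. Sensor $j$ reaches controller $i$ with delay $d_{ij}\in\{0,1,\dots\}\cup\{\infty\}$. Put
$$S_i=\{j\mid d_{ij}<\infty\},\qquad \cI^i_t=\{(j,s)\mid 0\le s\le t-d_{ij}\}.$$
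We say that $i$ {\it sees} $j$ if $j\in S_i$, and we denote the largest finite delay by $d$ (zero if there is none). A {\it strategy} gives each $u^i_t$ as a Borel function of $(y^j_s)_{(j,s)\in\cI^i_t}$, in such a way that the resulting control is square integrable.

\medskip

\noindent{\bf Problem (LQG).} Minimize \eqref{cost}, subject to \eqref{state}, over all strategies.

\medskip

Two undirected graphs describe the couplings. The {\it cost graph} $\cG$ on $\mathbb I$ joins controllers whose actions may interact in the cost. The {\it noise graph} $\cH$ on $\mathbb J$ joins sensors whose uncontrolled outputs may be correlated. We call $(\cG,\cH,(d_{ij}))$ the {\it architecture}.

\begin{definition}\label{crossing}
A {\it crossing} consists of a simple path $i_0,\dots,i_p$ in $\cG$ and a simple path $j_0,\dots,j_q$ in $\cH$, with $p,q\ge1$, such that each of these controllers sees each of these sensors, with exactly two exceptions: $i_0$ does not see $j_q$, and $i_p$ does not see $j_0$.
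\end{definition}

The results, and the ideas behind them, are these.

\medskip

(i) In their study of mean-field linear-quadratic control, Mei--Wei--Yong \cite{MWY} regard a conditional expectation as an orthogonal projection that commutes with the coefficients, so that the cost splits without cross terms. We adopt this idea. A team has many conditional expectations, and they do not commute with each other. We show that, in the absence of crossings, they become mutually orthogonal once each is multiplied by a suitable projection on the control side.

\medskip

(ii) Causality prevents us from using this decomposition on the whole problem. We use it on the part of the optimal gain that maps old observations to future controls. It follows that each controller needs a linear recursion of dimension at most $(2\nu+1)n+d\ell$, where $\nu\le|\mathbb I||\mathbb J|$ depends only on the architecture.

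\medskip

(iii) Every architecture with a crossing carries a time-invariant problem whose optimal strategy needs memory proportional to $T$. Hence partial nestedness alone does not give sufficient statistics of bounded dimension, and crossings are the only obstruction. Their absence can be tested in polynomial time.

\medskip

(iv) On a directed acyclic graph, a crossing exists exactly when two incomparable nodes are coupled through both the cost and the noise. In that case almost every time-invariant plant of sufficiently large dimension needs memory proportional to $T$. In particular, the multitree assumption of \cite{NL} is necessary.

\medskip

Section 2 fixes the hypotheses and the meaning of memory, and Section 3 recalls the classical solution. The orthogonal decomposition is built in Section 4 and applied in Section 5. Section 6 contains the main theorem, and Section 7 deals with systems on graphs. Some remarks and two appendices close the paper.

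\section{Preliminary}

Set $z_t=M_t^{1/2}\binom{x_t}{u_t}$ for $t<T$ and $z_T=G^{1/2}x_T$. A letter without a time index denotes the vector of all its values in time. Let $\mathring x,\yo,\zo$ be the processes obtained with $u=0$. By linearity,
\begin{equation}\label{stack}
y=\yo+Pu,\qquad z=\zo+Lu,\qquad J(u)=\E|z|^2,
\end{equation}
where $L$ is block lower triangular in time and $P$ is strictly so. Define
$$\Gamma=L^\top L,\qquad \Sigma=\E[\yo\yo^\top],\qquad F=-L^\top\E[\zo\yo^\top].$$
Superscripts select the blocks of given controllers or sensors, over all times. The following hypotheses are in force throughout.

\medskip

\noindent{\bf(H2.1)} The matrices $\Gamma$ and $\Sigma$ are positive definite. Moreover, $\Gamma^{ii'}=0$ if $i\ne i'$ are not adjacent in $\cG$, and $\Sigma^{jj'}=0$ if $j\ne j'$ are not adjacent in $\cH$.

\medskip

\noindent{\bf(H2.2)} If $(j,s)\in\cI^i_t$ and the block of $P$ mapping $u^k_r$ to $y^j_s$ is nonzero, then $\cI^k_r\subseteq\cI^i_t$.

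\medskip

The definiteness in (H2.1) holds, for example, if each $M_t$ and the covariance of each $(w_t,v_t)$ are positive definite. Hypothesis (H2.2) is partial nestedness. By a {\it problem with a given architecture} we mean an instance of Problem (LQG) satisfying (H2.1) and (H2.2).

\begin{definition}
A map $y\mapsto u$ has {\it order at most $N$} if there are continuous maps $f_t,g_t$ such that, for every input sequence $y$,
\begin{equation}\label{rec}
\mu_0=0\in\R^N,\qquad \mu_{t+1}=f_t(\mu_t,y_t)\in\R^N,\qquad u_t=g_t(\mu_t,y_t).
\end{equation}
It has {\it linear order at most $N$} if $f_t,g_t$ can be taken linear. An architecture has {\it bounded memory} if for all $n,m,\ell$ there is an $N$ such that every problem with this architecture and these dimensions, whatever its horizon, has an optimal strategy of order at most $N$.
\end{definition}

The maps $f_t,g_t$ may depend on $T$ and on all the data. Some regularity has to be required of them, since a Borel map can encode a whole history in one real number. The recursion \eqref{rec} pools the memories of all controllers and all delay lines, so a lower bound on the order also applies to distributed implementations. Our upper bound will in addition be achieved by each controller from its own data.

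For a matrix $K$ that is block lower triangular in time, define its {\it Hankel rank} by
$$\hr(K)=\max_{0\le\tau\le T}\rank K_{\ge\tau,<\tau},$$
where $K_{\ge\tau,<\tau}$ consists of the rows with $t\ge\tau$ and the columns with $s<\tau$. By Lemma \ref{realization}, both the least order and the least linear order of $y\mapsto Ky$ equal $\hr(K)$.

\section{Completing the Square --- the Static Reduction}

We recall the argument of Radner \cite{R} and Ho--Chu \cite{HC} in the form needed later.

Let $\cY^i_t$ be the $\sigma$-field generated by $(\yo^j_s)_{(j,s)\in\cI^i_t}$. Under any strategy, $u^i_t$ is $\cY^i_t$-measurable. This follows by induction on $t$: for $(j,s)\in\cI^i_t$, the difference $y^j_s-\yo^j_s$ is a linear function of controls $u^k_r$ with $r<t$, and $\cY^k_r\subseteq\cY^i_t$ for these controls by (H2.2).

Call a matrix $Q\in\R^{mT\times\ell T}$ {\it admissible} if its block in row $(i,t)$ and column $(j,s)$ vanishes whenever $(j,s)\notin\cI^i_t$. Let $\pi$ be the coordinate projection onto the admissible matrices. The map $Q\mapsto\Gamma Q\Sigma$ is positive definite for the Frobenius inner product. Hence exactly one admissible $Q$ satisfies
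\begin{equation}\label{normal}
\pi(\Gamma Q\Sigma-F)=0.
\end{equation}
Put $\bar u=Q\yo$ and $\zeta=L^\top(\zo+L\bar u)$. Then $\E[\zeta\yo^\top]=\Gamma Q\Sigma-F$. Since $(\zeta,\yo)$ is centered and Gaussian, \eqref{normal} gives $\E[\zeta^i_t\,|\,\cY^i_t]=0$. Therefore the control $u$ of any strategy satisfies
\begin{equation}\label{square}
J(u)=J(\bar u)+\E\langle\Gamma(u-\bar u),u-\bar u\rangle.
\end{equation}

By (H2.2), $QPQ'$ is admissible whenever $Q'$ is. Also, $QP$ is nilpotent. Thus
\begin{equation}\label{K}
K=(I+QP)^{-1}Q=\sum_{r\ge0}(-QP)^rQ
\end{equation}
is admissible, and $u=Ky$ is a strategy. It is equivalent to $u=Q(y-Pu)=Q\yo$, so it produces $\bar u$.

Conversely, by \eqref{square}, any optimal strategy produces $\bar u$ almost surely. Its observation vector is then $(I+PQ)\yo$, which has full support. If the strategy is continuous, it must coincide with $y\mapsto Ky$ everywhere. Together with Lemma \ref{realization}, this proves the following.

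\begin{theorem}\label{classical}
Let $Q$ and $K$ be given by \eqref{normal} and \eqref{K}. Then $u=Ky$ is optimal, and it is the only continuous optimal strategy. An optimal strategy of order at most $N$ exists if and only if $\hr(K)\le N$.
\end{theorem}

The linear system \eqref{normal} has of the order of $T^2$ unknowns, and it leaves two questions open.

\medskip

$\bullet$ For which architectures does its solution have bounded Hankel rank?

\medskip

$\bullet$ How fast can the Hankel rank grow for the other architectures?

\section{An Orthogonal Decomposition}

Time plays no role in this section. Here $\Gamma$ and $\Sigma$ are any block matrices satisfying (H2.1), with arbitrary block sizes $m_i$ and $\ell_j$. We work with
$$\cX=\{X\mid X^{ij}=0\text{ whenever }j\notin S_i\},\qquad \langle\!\langle X,X'\rangle\!\rangle=\tr(X^\top\Gamma X'\Sigma).$$

Two vertex sets of a graph {\it touch} if they intersect or are joined by an edge. A {\it cell} is a pair $\alpha=(i_\alpha,V_\alpha)$, where $i_\alpha\in\mathbb I$ and $V_\alpha$ is a connected component of the subgraph of $\cH$ induced by $S_{i_\alpha}$. Let $\nu$ be the number of cells. Fix a total order of the cells in which larger sensor sets come first, so that $\beta<\alpha$ implies $|V_\beta|\ge|V_\alpha|$. Put
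$$W_\alpha=\{i_\beta\mid\beta\le\alpha,\ V_\beta\supseteq V_\alpha\},$$
and let $U_\alpha$ be the connected component of $i_\alpha$ in the subgraph of $\cG$ induced by $W_\alpha$. Every controller in $U_\alpha$ sees every sensor in $V_\alpha$. These sets are analogous to those which describe fill-in in sparse Gaussian elimination \cite{RTL}. We introduce the following condition.

\medskip

\noindent{\bf(H4.1)} If $\beta<\alpha$, $U_\alpha$ touches $U_\beta$, and $V_\alpha$ touches $V_\beta$, then $V_\alpha\subseteq V_\beta$.

\begin{lemma}\label{comb}
An architecture without crossings satisfies {\rm(H4.1)}.
\end{lemma}

\begin{proof}
Suppose that (H4.1) fails for $\beta<\alpha$. Since $|V_\beta|\ge|V_\alpha|$, both $V_\alpha\setminus V_\beta$ and $V_\beta\setminus V_\alpha$ are nonempty. The set $V_\alpha\cup V_\beta$ is connected. Take a shortest path $j_0,\dots,j_q$ in it from $V_\alpha\setminus V_\beta$ to $V_\beta\setminus V_\alpha$. Its interior vertices lie in $V_\alpha\cap V_\beta$.

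The sensor $j_q\notin V_\alpha$ is adjacent to $j_{q-1}\in V_\alpha$. Since $V_\alpha$ is a component of $S_{i_\alpha}$, the controller $i_\alpha$ does not see $j_q$. In the same way, $i_\beta$ does not see $j_0$.

Controllers in $U_\alpha$ see $j_0,\dots,j_{q-1}$, and controllers in $U_\beta$ see $j_1,\dots,j_q$. So the connected set $U_\alpha\cup U_\beta$ splits into three classes: those missing only $j_q$, those missing only $j_0$, and those seeing the whole path. The first two classes are nonempty. A shortest path in $U_\alpha\cup U_\beta$ from the first class to the second has its interior in the third. Together with $j_0,\dots,j_q$, it is a crossing.
\end{proof}

For $U\subseteq\mathbb I$, let $E(U)$ be the space of vectors supported on the blocks in $U$. Let $\Gamma_U^{-1}$ be the inverse of the corresponding principal submatrix of $\Gamma$, padded with zeros, with $\Gamma_\emptyset^{-1}=0$. Then $\Gamma_U^{-1}\Gamma$ is the $\Gamma$-orthogonal projection onto $E(U)$. Define $\Sigma_V^{-1}$ likewise, and set
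$$\Phi_\alpha=\Gamma_{U_\alpha}^{-1}-\Gamma_{U_\alpha\setminus\{i_\alpha\}}^{-1},\qquad \Psi_\alpha=\Sigma_{V_\alpha}^{-1},\qquad \Pi_\alpha X=\Phi_\alpha\Gamma X\Sigma\Psi_\alpha.$$
If $y$ is a centered Gaussian vector with covariance $\Sigma$, then
$$(\Pi_\alpha X)y=\Phi_\alpha\Gamma\,\E[Xy\mid y^j,\ j\in V_\alpha].$$
Thus $\Pi_\alpha$ is the product of two commuting orthogonal projections. One is a conditional expectation. The other is the projection $\Phi_\alpha\Gamma$ onto the $\Gamma$-orthogonal complement $E_\alpha$ of $E(U_\alpha\setminus\{i_\alpha\})$ in $E(U_\alpha)$. Consequently, $\Pi_\alpha$ is the $\langle\!\langle\cdot,\cdot\rangle\!\rangle$-orthogonal projection onto
$$\cX_\alpha=\{X\mid\text{the columns of $X$ lie in $E_\alpha$, and those outside $V_\alpha$ vanish}\}.$$

\begin{theorem}\label{decomp}
Under {\rm(H4.1)}, $\cX$ is the orthogonal direct sum of the spaces $\cX_\alpha$. Moreover, suppose that $X\in\cX$ and a matrix $\widetilde F$ satisfy $(\Gamma X\Sigma-\widetilde F)^{ij}=0$ whenever $j\in S_i$. Then
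\begin{equation}\label{formula}
X=\sum_\alpha\Phi_\alpha\widetilde F\Psi_\alpha,\qquad\text{and so}\qquad\rank X\le\nu\rank\widetilde F.
\end{equation}
\end{theorem}

\begin{proof}
Since every controller in $U_\alpha$ sees $V_\alpha$, we have $\cX_\alpha\subseteq\cX$. Since $\dim E_\alpha=m_{i_\alpha}$,
$$\sum_\alpha\dim\cX_\alpha=\sum_\alpha m_{i_\alpha}\sum_{j\in V_\alpha}\ell_j=\sum_i\sum_{j\in S_i}m_i\ell_j=\dim\cX.$$
For the first assertion it remains to prove orthogonality. Let $\beta<\alpha$, $X\in\cX_\alpha$ and $X'\in\cX_\beta$. If $V_\alpha$ and $V_\beta$ do not touch, then $X'\Sigma X^\top=0$. If $U_\alpha$ and $U_\beta$ do not touch, then $X^\top\Gamma X'=0$. In both cases $\langle\!\langle X,X'\rangle\!\rangle=0$.

In the remaining case, (H4.1) gives $V_\alpha\subseteq V_\beta$, and hence $W_\beta\subseteq W_\alpha$. The only cell of $i_\alpha$ whose sensor set contains $V_\alpha$ is $\alpha$, which comes after $\beta$. Therefore $i_\alpha\notin W_\beta$. Now $U_\beta$ is a connected subset of $W_\alpha$ that touches the component $U_\alpha$, so
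$$U_\beta\subseteq U_\alpha\setminus\{i_\alpha\}.$$
By the definition of $E_\alpha$, we again have $X^\top\Gamma X'=0$.

For the second assertion, the hypothesis says that $X$ is the orthogonal projection of $\Gamma^{-1}\widetilde F\Sigma^{-1}$ onto $\cX$. This projection is $\sum_\alpha\Pi_\alpha$, which gives \eqref{formula}.
\end{proof}

\section{Finite-Dimensional Representation}

We return to Problem (LQG) and assume (H4.1). Let $Q$ solve \eqref{normal}. Fix $0<\tau<T$ and put $\sigma=\max(\tau-d,0)$. For controls, the subscripts $+$ and $-$ refer to $t\ge\tau$ and $t<\tau$. For observations, the subscripts $\mathrm o$ (old) and $\mathrm r$ (remaining) refer to $s<\sigma$ and $s\ge\sigma$. We first estimate the rank of
$$X=Q_{+\mathrm o},$$
and for this we may assume $\sigma>0$.

We have $X^{ij}=0$ for $j\notin S_i$. If $j\in S_i$, $t\ge\tau$ and $s<\sigma$, then $(j,s)\in\cI^i_t$. Thus causality and delays impose no constraint on this block, and \eqref{normal} yields
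\begin{equation}\label{block}
(\Gamma_{++}X\Sigma_{\mathrm{oo}}-\widetilde F)^{ij}=0,\qquad j\in S_i,
\end{equation}
where
$$\widetilde F=\big[F_{+\mathrm o}-\Gamma_{+-}(Q\Sigma)_{-\mathrm o}\big]-\Gamma_{++}Q_{+\mathrm r}\Sigma_{\mathrm{ro}}.$$

Each of the two terms factors through the state. Write $L=(L_-,L_+)$ according to the control times. The bracket equals
$$-L_+^\top\E\big[(\zo+L_-\bar u_-)\yo_{\mathrm o}^\top\big].$$
Here $\zo+L_-\bar u_-$ is the value of $z$ when the control $\bar u$ is switched off from time $\tau$ on. The matrix $L_+^\top$ acts only on its components with time index at least $\tau$. These are linear functions of $x_\tau$ and of $(w_t)_{t\ge\tau}$, and the latter noises are independent of $\yo_{\mathrm o}$. Hence the bracket has $\E[x_\tau\yo_{\mathrm o}^\top]$ as a right factor, and its rank is at most $n$.

Similarly, $\yo_{\mathrm r}$ is a linear function of $\mathring x_\sigma$ and of $(w_s,v_s)_{s\ge\sigma}$, and these noises are independent of $\yo_{\mathrm o}$. So $\rank\Sigma_{\mathrm{ro}}\le n$. Altogether, $\rank\widetilde F\le2n$.

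The principal submatrices $\Gamma_{++}$ and $\Sigma_{\mathrm{oo}}$ satisfy (H2.1). Applying Theorem \ref{decomp} to \eqref{block}, we get $\rank X\le2\nu n$. The block $Q_{\ge\tau,<\tau}$ has at most $d\ell$ columns outside $X$. Therefore $\hr(Q)\le2\nu n+d\ell$, and Lemma \ref{feedback} gives
\begin{equation}\label{N}
\hr(K)\le N_*:=(2\nu+1)n+d\ell.
\end{equation}

Finally, controller $i$ receives at time $t$ the packet $\eta^i_t=(y^j_{t-d_{ij}})_{j\in S_i}$, in which entries with negative time are omitted. Since $K$ is admissible, $u^i$ is a causal linear function of $\eta^i$. The block of this function from times before $\tau$ to times from $\tau$ on is a submatrix of $K_{\ge\tau,<\tau}$. So its Hankel rank is at most $N_*$. By Lemma \ref{realization}, we have proved the following.

\begin{proposition}\label{upper}
Under {\rm(H4.1)}, the optimal strategy $u=Ky$ has linear order at most $N_*$. Moreover, each controller $i$ can implement its part of it as
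$$\mu^i_0=0\in\R^{N_*},\qquad\mu^i_{t+1}=\widehat A^i_t\mu^i_t+\widehat B^i_t\eta^i_t,\qquad u^i_t=\widehat C^i_t\mu^i_t+\widehat D^i_t\eta^i_t,$$
with deterministic matrices.
\end{proposition}

\begin{remark}
Crossings do not depend on the values of the finite delays. There is no crossing if the sets $S_i$ are totally ordered by inclusion, or if one of $\cG,\cH$ has no edges. This covers partially nested delayed sharing, chains and dynamically decoupled agents, with any delays compatible with (H2.2).

The criterion also covers teams with no hierarchy. Suppose that the sensors form mutually independent groups, and that within each group the sets of sensors seen by the controllers are totally ordered by inclusion. The order may change from group to group, and the cost is arbitrary. A path in $\cH$ stays in one group, so there is no crossing. Yet two controllers may have incomparable and correlated information as well as coupled costs.
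\end{remark}

\section{Characterization of Bounded Memory}

We can now state the main result.

\begin{theorem}\label{main}
For any architecture, the following are equivalent.

\smallskip
{\rm(i)} It has no crossing.

{\rm(ii)} It satisfies {\rm(H4.1)}.

{\rm(iii)} The conclusions of Proposition {\rm\ref{upper}} hold for every problem with this architecture.

{\rm(iv)} It has bounded memory.

\smallskip
\noindent If it has a crossing with path lengths $p,q$, then there are constants $C_0,c_0>0$ and a time-invariant problem with this architecture, with $n=p+q+8$ and data independent of $T$, having the following properties. Whenever $N\ge0$ and $T\ge C_0(N+1)$, no strategy of order at most $N$ is optimal, and every strategy of linear order at most $N$ satisfies
\begin{equation}\label{gap}
J(u)-J(\bar u)\ge c_0\,2^{-20N}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{comb} and Proposition \ref{upper} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. The last assertion implies (iv)$\Rightarrow$(i). We prove it in four steps. Label the controllers of the crossing $0,\dots,p$ and its sensors $0,\dots,q$.

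\medskip

{\it Step 1.} The problem.

\medskip

All controllers and sensors are scalar, so $u^i,y^j\in\R^T$. Let $e_0,\dots,e_{T-1}$ be the standard basis of $\R^T$. Let $\Delta$ be the shift given by $\Delta e_t=e_{t+1}$ for $t<T-1$ and $\Delta e_{T-1}=0$, and put $D_\pm=I\pm\Delta$. Take independent standard Gaussian $\xi\in\R$ and $\e^0,\dots,\e^{q+1}\in\R^T$. The observations are
\begin{equation}\label{exy}
\begin{aligned}
y^0&=D_-\e^0+\sqrt q\,D_+\e^1+\sqrt2\,\xi e_0,\\
y^j&=\sqrt q\,(\e^{j+1}-\e^j),\qquad0<j<q,\\
y^q&=\e^{q+1}-\sqrt q\,\e^q,
\end{aligned}
\end{equation}
and the cost is
\begin{equation}\label{exJ}
\E\Big[|D_-u^0|^2+p|D_+u^0-u^1|^2+p\sum_{i=1}^{p-1}|u^i-u^{i+1}|^2+|u^p|^2+2(u^0_{T-1}-\xi)^2\Big].
\end{equation}
Each sensor outside the crossing reports an independent standard white noise, and each controller $i$ outside the crossing adds $\E|u^i|^2$ to the cost.

Since $P=0$, (H2.2) holds and $K=Q$. Appendix B verifies three further facts.

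\smallskip
(a) The problem has the time-invariant form \eqref{state}--\eqref{cost}, with $n=p+q+8$.

(b) Hypothesis (H2.1) holds, and the operator $\cM:Z\mapsto\Gamma Z\Sigma$ has its spectrum in an interval $[a,b]$, with $0<a<b$ independent of $T$. The matrices $\Gamma$ and $\Sigma$ only couple times that differ by at most one.

(c) The Schur complements of $\Gamma$ on the controllers $\{0,p\}$ and of $\Sigma$ on the sensors $\{0,q\}$ are
\begin{equation}\label{schur}
\widetilde\Gamma=\begin{pmatrix}4I&-D_+^\top\\-D_+&2I\end{pmatrix},\qquad
\widetilde\Sigma=\begin{pmatrix}4I&-D_+\\-D_+^\top&2I\end{pmatrix}.
\end{equation}
The term of \eqref{exJ} that is linear in $u$ is $-4\E[u^0_{T-1}\xi]$. Hence the only nonzero block of $F$ is
$$F^{00}=2\sqrt2\,e_{T-1}e_0^\top.$$

\medskip

{\it Step 2.} Removing causality.

\medskip

Let $\widehat\pi$ be the coordinate projection that keeps the whole block $(i,j)$ if $j\in S_i$ and deletes it otherwise. Let $\widehat Q=\widehat\pi\widehat Q$ solve \eqref{normal} with $\widehat\pi$ in place of $\pi$. Assume $T>d$, so that $\pi F=\widehat\pi F=F$. On the range of $\pi$, the operator $I-b^{-1}\pi\cM$ has norm at most $\rho=1-a/b<1$, and the same is true for $\widehat\pi$. Thus
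\begin{equation}\label{neumann}
Q=\frac1b\sum_{r\ge0}(I-b^{-1}\pi\cM)^rF,\qquad\widehat Q=\frac1b\sum_{r\ge0}(I-b^{-1}\widehat\pi\cM)^rF.
\end{equation}

We use the locality argument familiar from inverses of band matrices \cite{DMS}. By (b), the $r$th term of either series is supported on the positions with $t\ge T-1-r$ and $s\le r$. If $2r\le T-1-d$, these positions satisfy $s\le t-d$, and $\pi$ and $\widehat\pi$ agree on them. By induction, the two series have the same terms for such $r$. Summing the other terms gives, in the Frobenius norm,
\begin{equation}\label{close}
\|Q-\widehat Q\|\le\frac{4\sqrt2}{a}\,\rho^{(T-d)/2}.
\end{equation}

\medskip

{\it Step 3.} Solving the noncausal problem.

\medskip

The controllers and sensors outside the crossing form separate identity blocks of $\Gamma$ and $\Sigma$. By \eqref{neumann}, $\widehat Q$ vanishes in their rows and columns, and we discard them in this step.

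The only forbidden blocks are now $(0,q)$ and $(p,0)$. Hence $\Gamma\widehat Q\Sigma=F+\Lambda$, with $\Lambda$ supported on these two blocks. Let the subscript $\mathrm c$ denote restriction to the four corner blocks $\{0,p\}\times\{0,q\}$. The matrix $F+\Lambda$ is supported there. The principal blocks of $\Gamma^{-1}$ on $\{0,p\}$ and of $\Sigma^{-1}$ on $\{0,q\}$ are $\widetilde\Gamma^{-1}$ and $\widetilde\Sigma^{-1}$. So $\widehat Q=\Gamma^{-1}(F+\Lambda)\Sigma^{-1}$ gives
$$\widetilde\Gamma\,\widehat Q_{\mathrm c}\,\widetilde\Sigma=(F+\Lambda)_{\mathrm c},\qquad\widehat Q_{\mathrm c}=\begin{pmatrix}X&0\\0&Y\end{pmatrix},$$
where $X=\widehat Q^{00}$ and $Y=\widehat Q^{pq}$. By \eqref{schur}, the diagonal blocks of this equation are
$$16X+D_+^\top YD_+^\top=2\sqrt2\,e_{T-1}e_0^\top,\qquad D_+XD_++4Y=0.$$

Let $R$ be the time reversal, $Re_t=e_{T-1-t}$, so that $RD_+R=D_+^\top$. Put $Z=RX$ and $H=D_+D_+^\top$. Eliminating $Y$, we obtain the Stein equation
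$$Z-\frac1{64}HZH=\frac{\sqrt2}8e_0e_0^\top.$$
The operator norm of $H$ is at most $4$. Thus $Z$ is the controllability Gramian
\begin{equation}\label{gram}
Z=\frac{\sqrt2}8\sum_{r\ge0}64^{-r}(H^re_0)(H^re_0)^\top.
\end{equation}

The matrix $H$ is tridiagonal, with diagonal $(1,2,\dots,2)$ and with ones next to the diagonal. Hence $e_{t+1}=(H-H_{tt}I)e_t-e_{t-1}$ for $t<T-1$, where $e_{-1}=0$. By induction, $e_t$ is a linear combination of $e_0,He_0,\dots,H^te_0$ whose coefficients have absolute sum at most $4^t$. For $k\le T$ and $\chi$ in the span of $e_0,\dots,e_{k-1}$, it follows that
$$|\chi|^2\le\frac{16^k}{15}\sum_{r<k}\langle\chi,H^re_0\rangle^2.$$
Combining this with \eqref{gram}, we get
\begin{equation}\label{lower}
\langle Z\chi,\chi\rangle\ge\frac{\sqrt2}8\,64^{1-k}\cdot\frac{15}{16^k}\,|\chi|^2\ge2^{-10k}|\chi|^2.
\end{equation}

\medskip

{\it Step 4.} The lower bounds.

\medskip

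Let $Q_{[k]}$ be the $k\times k$ submatrix of $Q^{00}$ formed by its last $k$ rows and first $k$ columns, and use the same notation for other matrices. By \eqref{lower}, the smallest singular value of $\widehat Q_{[k]}$ is at least $2^{-10k}$. Choose $C_0\ge d+2$ so large that the right side of \eqref{close} is at most $2^{-10k-1}$ whenever $k\ge1$ and $T\ge C_0k$. Then
\begin{equation}\label{sv}
\sigma_{\min}(Q_{[k]})\ge2^{-10k-1},\qquad T\ge C_0k.
\end{equation}

Take $k=N+1$. Since $T-k\ge k$, the matrix $Q_{[k]}$ is a submatrix of $Q_{\ge k,<k}$. Hence $\hr(K)=\hr(Q)>N$, and by Theorem \ref{classical} no strategy of order at most $N$ is optimal.

If a strategy $u=K'y$ has linear order at most $N$, then $K'_{[k]}$ is singular by Lemma \ref{realization}. From \eqref{square} and \eqref{sv},
$$J(u)-J(\bar u)=\tr\big((K'-Q)^\top\Gamma(K'-Q)\Sigma\big)\ge a\|K'_{[k]}-Q_{[k]}\|^2\ge a\,2^{-20k-2}.$$
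This is \eqref{gap} with $c_0=2^{-22}a$.
\end{proof}

\begin{remark}
Condition (H4.1) involves at most $\nu^2$ pairs of cells and the computation of connected components. So bounded memory can be decided in time polynomial in $|\mathbb I|+|\mathbb J|$. On the other hand, crossings of every size must be excluded. If $\cG$ and $\cH$ are exactly the two paths of Definition \ref{crossing}, then deleting any vertex or edge leaves an architecture without crossings.
\end{remark}

\begin{remark}
The exponential form of \eqref{gap} is sharp for this example. The first $k$ terms of the series for $Q$ in \eqref{neumann} form an admissible matrix with at most $(q+1)k$ nonzero columns. It has linear order at most $(q+1)k$, and its excess cost is at most $8ba^{-2}\rho^{2k}$. Hence, for small $\delta$, the least linear order that achieves accuracy $\delta$ on all horizons lies between two constant multiples of $\log(1/\delta)$.
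\end{remark}

\section{Systems on Directed Acyclic Graphs}

We now turn to the setting of \cite{NL}, in which the plant itself is distributed over a graph. Let $\preceq$ be the partial order of a directed acyclic graph. If $j\preceq i$, we call $j$ an {\it ancestor} of $i$ and $i$ a {\it descendant} of $j$; equality is allowed. Each node $i$ has a state $x^i$, a control $u^i$ and a sensor $y^i$, all of positive dimension. Fix an integer $d\ge0$, and let $d_{ij}=d$ if $j\preceq i$ and $d_{ij}=\infty$ otherwise. Fix also two reflexive symmetric relations $\sim_{\mathrm c}$ and $\sim_{\mathrm n}$ on the nodes.

\medskip

\noindent{\bf(H7.1)} The blocks $A^{ij}_t,B^{ij}_t,C^{ij}_t$ vanish unless $j\preceq i$. The weights $M_t$ and $G$ couple the variables of nodes $k,k'$ only if $k\sim_{\mathrm c}k'$. The random vectors $(x_0^l,w^l,v^l)$ and $(x_0^{l'},w^{l'},v^{l'})$ are uncorrelated unless $l\sim_{\mathrm n}l'$.

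\medskip

Join distinct nodes in $\cG$ if they have respective descendants $k\sim_{\mathrm c}k'$. Join them in $\cH$ if they have respective ancestors $l\sim_{\mathrm n}l'$. Under (H7.1), $u^i$ affects only the descendants of $i$, and $\yo^j$ depends only on the random vectors of the ancestors of $j$. This gives (H2.2) and the zero patterns in (H2.1).

For fixed dimensions, the time-invariant data consist of $A,B,C,M,G$ and the covariances of $x_0$ and $(w_t,v_t)$. The zero patterns of (H7.1), with symmetry of the last four matrices, define a linear space $\Theta$. Let $\Theta_+$ be the nonempty open subset on which these four matrices are positive definite. On $\Theta_+$, hypothesis (H2.1) holds for every $T$.

\begin{theorem}\label{graph}
{\rm(i)} If no two incomparable nodes are adjacent in both $\cG$ and $\cH$, then the conclusions of Proposition {\rm\ref{upper}} hold for every problem satisfying {\rm(H7.1)} with $\Gamma,\Sigma$ positive definite.

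\smallskip
{\rm(ii)} Suppose that such a pair exists, and fix the dimensions so that every node has state dimension at least $12$. Then there is a constant $C_0$ such that, for Lebesgue almost every $\theta\in\Theta_+$ and every $T$, no optimal strategy has order less than $\lfloor T/C_0\rfloor-n$.
\end{theorem}

\begin{proof}
(i) By Theorem \ref{main}, it is enough to exclude crossings. Suppose that there is one, and choose it with $p$ minimal. We have $j_0\preceq i_0$ and $j_1\preceq i_1$, and $j_0,j_1$ are adjacent in $\cH$. Hence $i_0,i_1$ are adjacent in $\cH$ as well as in $\cG$, so they are comparable. Since $i_1$ sees $j_q$ and $i_0$ does not, we must have $i_0\preceq i_1$. Then $i_1$ sees $j_0$, which forces $p\ge2$. Every descendant of $i_1$ is a descendant of $i_0$, so $i_0$ is adjacent to $i_2$ in $\cG$. Deleting $i_1$ gives a crossing with smaller $p$, a contradiction.

\medskip

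(ii) Let $i,i'$ be such a pair. Choose $l\preceq i\preceq k$ and $l'\preceq i'\preceq k'$ with $k\sim_{\mathrm c}k'$ and $l\sim_{\mathrm n}l'$. Then $i_0=j_0=i$, $i_1=j_1=i'$ is a crossing with $p=q=1$. We place the problem \eqref{exy}--\eqref{exJ} on the graph. Let $(u^0,y^0)$ be the first control and sensor components at $i$, and let $(u^1,y^1)$ be those at $i'$. At time $t$, the nodes store the following state components:
$$\begin{array}{ll}
l:\ \ \e^0_t,\ \e^0_{t-1},\ \e^1_t,\ \e^1_{t-1},\ \xi{\bf1}_{\{t=0\}},\ \xi;\qquad&l':\ \ \e^1_t,\ \e^2_t;\\[1mm]
k:\ \ u^0_{t-1},\ u^0_{t-2},\ \xi{\bf1}_{\{t\ge1\}};&k':\ \ u^1_{t-1}.
\end{array}$$
If some of these nodes coincide, their lists are concatenated. Node $k$ copies $\xi$ from its ancestor $l$. The two sensors read the states of $l$ and $l'$. The cost, charged as in Appendix B, involves only the states of $k$ and $k'$. Unused state components are zero, unused sensor components are independent standard white noises, and each unused control component adds its square to the cost. This defines a point $\theta_*\in\Theta$ at which $\Gamma$ and $\Sigma$ are positive definite and \eqref{sv} holds.

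Fix $T\ge C_0$ and put $\kappa=\lfloor T/C_0\rfloor$. The entries of $\Gamma,\Sigma,F$ are polynomials in $\theta$. By Cramer's rule applied to \eqref{normal},
$$\det Q_{[\kappa]}=\varphi_T(\theta)/\psi_T(\theta),$$
where $\varphi_T,\psi_T$ are polynomials on $\Theta$, and $\psi_T\ne0$ wherever $\Gamma,\Sigma$ are positive definite. By \eqref{sv}, $\varphi_T(\theta_*)\ne0$. Thus the zero set of $\varphi_T$ is null, and so is the union of these sets over $T$. For $\theta\in\Theta_+$ outside this union, $\hr(Q)\ge\lfloor T/C_0\rfloor$ for every $T$. Lemma \ref{feedback} and Theorem \ref{classical} finish the proof.
\end{proof}

Part (i) is essentially the case treated by Nayyar--Lessard \cite{NL}, who also identify the statistics as conditional means. Part (ii) supplies the converse. Three choices of the relations are worth recording.

\begin{corollary}
Fix a directed acyclic graph. For systems on it, the optimal memory is bounded independently of the horizon, for all dimensions and all data,

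\smallskip
{\rm(i)} with arbitrary costs and noise correlations, if and only if $\preceq$ is a total order;

{\rm(ii)} with arbitrary costs and independent node noises, if and only if any two nodes with a common ancestor are comparable;

{\rm(iii)} with a sum of node costs and independent node noises, if and only if the graph is a multitree, in the sense that no two incomparable nodes have both a common ancestor and a common descendant.
\end{corollary}

\begin{proof}
Apply Theorem \ref{graph}. In (i), both relations are complete. In (ii), $\sim_{\mathrm c}$ is complete and $\sim_{\mathrm n}$ is equality. In (iii), both relations are equality.
\end{proof}

\section{Concluding Remarks}

We have found all architectures for which partially nested LQG teams have optimal controllers of dimension independent of the horizon. Without a crossing, the space of gains from old observations to future controls splits into finitely many orthogonal pieces, and the projection onto each piece does not increase rank. A crossing produces instead a Stein equation, which turns a source of rank one into a solution of full rank. There is no intermediate behaviour: the worst-case memory of an architecture is either bounded or proportional to the horizon.

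The lower bounds concern finite horizons, so they are consistent with the rational stationary solutions of \cite{RL}. They are also consistent with the state feedback results of \cite{SP,LaL}, where the observations can be replaced by mutually independent noises. We have not tried to optimize the bound \eqref{N}, which equals $3n$ in the classical case without delay. Nor have we derived Riccati-type recursions for the matrices in Proposition \ref{upper}.

\appendix

\section{Two Lemmas}

The linear part of the first lemma is standard in time-varying realization theory; see Dewilde--van der Veen \cite{DV}.

\begin{lemma}\label{realization}
Let $K$ be block lower triangular in time. The map $y\mapsto Ky$ has linear order at most $\hr(K)$. If it has order at most $N$, then $N\ge\hr(K)$.
\end{lemma}

\begin{proof}
Put $\lambda_\tau=K_{\ge\tau,<\tau}\,y_{<\tau}$, with $\lambda_0=0$. Then $u_\tau$ is the first block of $\lambda_\tau$ plus $K_{\tau\tau}y_\tau$. Also, $\lambda_{\tau+1}$ is obtained by deleting the first block of $\lambda_\tau$ and adding $K_{>\tau,\tau}\,y_\tau$. The vector $\lambda_\tau$ lies in a fixed subspace of dimension at most $\hr(K)$. Its coordinates in a basis of that subspace, padded with zeros, serve as $\mu_\tau$.

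Conversely, suppose that \eqref{rec} realizes $K$. Then $\mu_\tau$ is a continuous function of $y_{<\tau}$. Taking $y_{\ge\tau}=0$ shows that $\mu_\tau$ determines $\lambda_\tau$. Hence $\mu_\tau$ is a continuous injection of $(\ker K_{\ge\tau,<\tau})^\perp$ into $\R^N$. By Brouwer's invariance of domain, there is no continuous injection of $\R^k$ into $\R^N$ when $k>N$. So $N\ge\rank K_{\ge\tau,<\tau}$.
\end{proof}

\begin{lemma}\label{feedback}
The matrices in \eqref{K} satisfy $|\hr(K)-\hr(Q)|\le n$.
\end{lemma}

\begin{proof}
Split all time indices at $\tau$, writing $+$ for $t\ge\tau$ and $-$ for $t<\tau$. Solving $u=Q(y-Pu)$ with $y_+=0$ gives
$$K_{+-}=(I+Q_{++}P_{++})^{-1}\big(Q_{+-}-Q_{++}P_{+-}Q_{--}\big)(I+P_{--}Q_{--})^{-1}.$$
Past controls affect future observations only through $x_\tau$, so $\rank P_{+-}\le n$. The outer factors are invertible, and the claim follows.
\end{proof}

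\section{Calculations for the Example}

We verify the facts (a)--(c) used in the proof of Theorem \ref{main}.

\medskip

(a) Variables with a negative time index are zero. Let $x_t$ have the $p+q+8$ components
$$u^0_{t-1},\dots,u^p_{t-1},\quad u^0_{t-2},\quad\e^0_t,\dots,\e^{q+1}_t,\quad\e^0_{t-1},\ \e^1_{t-1},\quad\xi{\bf1}_{\{t=0\}},\quad\xi.$$
This vector obeys a time-invariant recursion \eqref{state}, in which $w_t$ carries the fresh variables $\e^j_{t+1}$. Each observation in \eqref{exy} at time $t$ is a fixed linear function of $x_t$. The sensors outside the crossing are supplied by $v_t$.

The contribution of time $t$ to the squared norms in \eqref{exJ} is a fixed nonnegative quadratic form in $x_{t+1}$, and this form vanishes at $x_0$. Use it as the running cost, together with the squares of the controls outside the crossing. As the terminal cost, use the same form plus $2(u^0_{T-1}-\xi)^2$.

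\medskip

(b) The controllers and sensors outside the crossing contribute identity blocks, and we omit them. For deterministic $u=(u^0,\dots,u^p)$ and $g=(g^0,\dots,g^q)$,
\begin{align}
\langle\Gamma u,u\rangle&=|D_-u^0|^2+2(u^0_{T-1})^2+p|D_+u^0-u^1|^2+p\sum_{i=1}^{p-1}|u^i-u^{i+1}|^2+|u^p|^2,\label{formG}\\
\langle\Sigma g,g\rangle&=|D_-^\top g^0|^2+2(g^0_0)^2+q|D_+^\top g^0-g^1|^2+q\sum_{j=1}^{q-1}|g^j-g^{j+1}|^2+|g^q|^2.\label{formS}
\end{align}
These forms only couple neighbours on the two paths, at times that differ by at most one. They are bounded above uniformly in $T$. From $\Delta^\top\Delta=I-e_{T-1}e_{T-1}^\top$ and $\Delta\Delta^\top=I-e_0e_0^\top$, we have
\begin{equation}\label{par}
\begin{aligned}
|D_+u^0|^2+|D_-u^0|^2+2(u^0_{T-1})^2&=4|u^0|^2,\\
|D_+^\top g^0|^2+|D_-^\top g^0|^2+2(g^0_0)^2&=4|g^0|^2.
\end{aligned}
\end{equation}
By telescoping and the Cauchy--Schwarz inequality, each of $|D_+u^0|,|u^1|,\dots,|u^p|$ is at most $2\langle\Gamma u,u\rangle^{1/2}$. Then \eqref{par} gives $4|u^0|^2\le5\langle\Gamma u,u\rangle$. Hence $\Gamma\ge(4p+2)^{-1}I$, and in the same way $\Sigma\ge(4q+2)^{-1}I$. The eigenvalues of $\cM$ are the products of those of $\Gamma$ and $\Sigma$, so (b) follows.

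\medskip

(c) The quadratic form of a Schur complement is obtained by minimizing over the eliminated variables. For fixed endpoints $c_0,c_p$, the minimum of $p\sum_{i<p}|c_i-c_{i+1}|^2$ is $|c_0-c_p|^2$. Applying this to \eqref{formG} and \eqref{formS}, and using \eqref{par}, we obtain
$$4|u^0|^2-2\langle D_+u^0,u^p\rangle+2|u^p|^2\qquad\text{and}\qquad4|g^0|^2-2\langle D_+^\top g^0,g^q\rangle+2|g^q|^2.$$
These are the forms of the matrices in \eqref{schur}.

\end{document}
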